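# Bohmian trajectories become random at the first caustic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For WKB initial data, Bohmian trajectories are known to converge to classical rays until the first caustic forms. We determine their classical limit beyond a generic first caustic, for smooth potentials in every dimension $d\ge2$. The limit exists in law, but it is not a flow. A particle with a given initial point follows an explicit non-Newtonian velocity field up to a random time. It is then captured by a vortex and moves with the circumcentre of the three classical velocities. We compute the capture rate. In particular, no subsequence of the Bohmian flows converges in measure past the caustic.

## 1. Introduction

### 1.1 The problem and previous results

Let $\psi^\varepsilon$ solve
$$i\varepsilon\partial_t\psi^\varepsilon=-\tfrac{\varepsilon^2}{2}\Delta\psi^\varepsilon+V\psi^\varepsilon,\qquad \psi^\varepsilon(0)=a\,e^{iS_0/\varepsilon},\qquad x\in\mathbb R^d .$$
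Here $V$ is smooth and bounded below, with bounded derivatives of order at least 2. The phase $S_0$ is smooth and real, and $a\in C_c^\infty$ has $L^2$ norm 1. Put $\rho_0=|a|^2$, $K=\operatorname{supp}a$, $\rho^\varepsilon=|\psi^\varepsilon|^2$ and $J^\varepsilon=\varepsilon\operatorname{Im}(\overline{\psi^\varepsilon}\nabla\psi^\varepsilon)$. The Bohmian trajectories solve
$$\dot X^\varepsilon_t=(J^\varepsilon/\rho^\varepsilon)(t,X^\varepsilon_t),\qquad X^\varepsilon_0=y .$$
We draw $y$ with density $\rho_0$. Given $y$, the path is deterministic.

The *rays* $x(t,y)$, $y\in K$, solve $\ddot x=-\nabla V(x)$ with $x(0)=y$ and $\dot x(0)=\nabla S_0(y)$. Caustics occur where $\mathcal J=\det\partial_yx$ vanishes.

What is the limit of $X^\varepsilon$ as $\varepsilon\to0$? Markowich, Paul and Sparber [1] judged a complete solution "out of reach so far" and introduced Bohmian measures to approach it. The following is known.

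* For semiclassical wave packets the trajectories become classical (Dürr and Römer [3]; Markowich, Paul and Sparber [2]).
* For WKB data the best result is due to Figalli, Klein, Markowich and Sparber [4]. They prove that $(X^\varepsilon,\dot X^\varepsilon)$ converges in measure to the classical flow before the first caustic, and that this convergence fails in general afterwards. They also compute the limiting Bohmian measure of multiphase WKB states. That is a one-time distribution, and it does not determine the trajectories.
* The case $d=1$ is elementary. Trajectories keep their order, so $X_t^\varepsilon(y)$ is a quantile of $\rho^\varepsilon(t)$ and has a deterministic limit at every time.

To my knowledge, for $d\ge2$ it was not known whether the trajectories have a limit past a generic caustic, whether it is a flow, or what its law of motion is. We answer these three questions.

### 1.2 Two velocities

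Write $z=(t,x)$. A *three-wave region* is an open set $O$ through each point of which pass exactly three rays, continuously labelled, with $\mathcal J\neq0$, $a\ne0$ and non-collinear velocities $p_1,p_2,p_3$. The $j$-th ray carries the density $\rho_j=\rho_0(y_j)/|\mathcal J(t,y_j)|$. Put $\rho=\sum\rho_j$ and $J=\sum\rho_jp_j$, and let
$$c(z)=\text{the circumcentre of the triangle }p_1p_2p_3 .$$
The vectors $q_j=p_j-c$ span a plane $\Pi_z$. For $\zeta\in\Pi_z$ set
$$\Phi(\zeta)=\sum_j\sqrt{\rho_j}\,e^{iq_j\cdot\zeta},\qquad R=|\Phi|^2,\qquad Y=\operatorname{Im}(\bar\Phi\nabla_\zeta\Phi).$$
Both $R$ and $Y$ are even, and periodic under the lattice $L_z=\{\ell\in\Pi_z:(p_j-p_l)\cdot\ell\in2\pi\mathbb Z\text{ for all }j,l\}$. We write $\langle\cdot\rangle$ for the mean over $\Pi_z/L_z$.

The *trap* $\mathcal T_z$ is the union of the nonconstant closed orbits of $Y$ in the plane $\Pi_z$. Define
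$$m=\langle R\,1_{\mathcal T_z}\rangle,\qquad v=\frac{J-mc}{\rho-m},\qquad k=\partial_tm+\operatorname{div}(mc).$$
These quantities depend only on the classical data $(\rho_j,p_j)$.

Call $z$ *nonresonant* if $(J-\rho c)\cdot(p_1-p_2)$ and $(J-\rho c)\cdot(p_3-p_2)$ are rationally independent. At such points $m<\rho$ and $v\neq c$ (Lemma 3).

Call the traps *simple* on $O$ if, modulo $L_z$, they consist of two punctured discs with disjoint closures, exchanged by $\zeta\mapsto-\zeta$ and depending continuously on $z$. Each disc must be bounded by a homoclinic loop of a hyperbolic saddle and filled by closed orbits around a nondegenerate centre. In that case $m$ is smooth.

### 1.3 Results

We assume that the first caustic is born in the generic way, as a "pancake" [5].

**(H)** There are $t_*>0$ and $y_*$ with $a(y_*)\ne0$ such that:

* $x(t,\cdot)$ is injective on $K$ for $0\le t\le t_*$, and $\mathcal J>0$ on $[0,t_*]\times K$ except at $(t_*,y_*)$;
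* $\partial_yx(t_*,y_*)$ has rank $d-1$, and $\partial_y^2\mathcal J(t_*,y_*)$ is positive definite.

An example is $V=0$, $S_0=-\frac12y_1^2+\frac14|y|^4$, with any $a$ such that $a(0)\ne0$.

Section 5 establishes the following picture for $d\geq 2$ and $T$ slightly larger than $t_*$. Let $\Omega$ be the set of points with $t\le T$ reached by three rays. Up to a null set it is a three-wave region on which $k>0$. The functions $m$, $mc$ and $v$ extend to $C^1$ functions on $\Omega$.

Let $t_1(y)$ be the time at which the ray from $y$ reaches the caustic bounding $\Omega$, with $t_1=\infty$ if it does not. A unique integral curve of $v$ continues the ray into $\Omega$. Call the resulting path $Z_t(y)$. Put
$$r=\frac{k}{\rho-m}\ \text{ on }\Omega,\qquad r=0\ \text{ elsewhere}.$$

**The limit process $X$.** Draw $y$ with density $\rho_0$. Then draw a capture time $\tau\in[0,T]\cup\{\infty\}$ with
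$$\mathbb P(\tau>t\mid y)=\exp\Big(-\int_0^tr(t',Z_{t'}(y))\,dt'\Big).\tag{1.1}$$
Set $X_t=Z_t(y)$ for $t\le\tau$, and $\dot X_t=c(t,X_t)$ for $t>\tau$.

**Theorem 1.** *Let $d\ge2$ and assume (H). There is $T>t_*$ such that the following hold.*

1. *As $\varepsilon\to0$, the whole family $X^\varepsilon$ converges in law to $X$ in $C([0,T];\mathbb R^d)$.*
2. *Let $t\in(t_*,T]$. For $\rho_0$-a.e. $y$ in $\{t_1<t\}$, which is a neighbourhood of $y_*$, the law of $X_t$ given $y$ is an atom plus a nonzero atomless measure. Hence no sequence of maps $y\mapsto X_t^{\varepsilon_l}(y)$ with $\varepsilon_l\to0$ converges in $\rho_0$-measure.*
3. *For $t\in(t_*,T]$ we have $\mathbb P(\tau\le t)\asymp(t-t_*)^{9+d/2}$. Captured particles have speed $\gtrsim(t-t_*)^{-1/2}$, although the speeds of the rays are bounded.*

Corollary 7 also identifies the phase-space Young measure of $(X^\varepsilon,\dot X^\varepsilon)$, the object studied in [2, 4].

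The second theorem does not use (H) and holds at arbitrarily late times.

**Theorem 2.** *Let $T>0$, and let $O\subset(0,T)\times\mathbb R^d$ be a three-wave region in which almost every point is nonresonant. Let $X$ be any subsequential limit in law of $X^\varepsilon$.*

*(a) Almost surely, $\dot X_t\in\{c(t,X_t),v(t,X_t)\}$ for a.e. $t$ with $(t,X_t)\in O$. The particles with these two velocities have space-time densities $m$ and $\rho-m$. Moreover $m>0$ exactly where $\sqrt{\rho_1},\sqrt{\rho_2},\sqrt{\rho_3}$ satisfy the strict triangle inequalities.*

*(b) Suppose the traps are simple. On an extension of the probability space there is a process $\lambda_t\in[0,1]$, locally Lipschitz on $\{t:(t,X_t)\in O\}$, such that for a.e. such $t$*
$$\dot X_t=\begin{cases}c,&\lambda_t<1,\\ v,&\lambda_t=1,\end{cases}\qquad\quad \dot\lambda_t=-\frac km\,\lambda_t\,1_{\{\lambda_t<1\}} .\tag{1.2}$$

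By (1.2), a particle captured at time $\tau$ stays trapped, while it remains in $O$, until $\int_\tau^tk/m$ returns to zero. Where $k>0$, equation (1.2) does not determine when $\lambda$ leaves the value 1. This non-uniqueness is where the randomness enters.

**Scope.** Theorem 1 identifies the limit on an $\varepsilon$-independent interval beyond $t_*$, not for all time. We do not determine the statistics of recapture after a release, and we do not treat regions with four or more rays.

**Related ideas.** Circulation of Bohmian trajectories around vortices is well known in physics [6, 7]. The splitting of an area-preserving torus flow into traps and one ergodic component is due to Arnold [8]. Probabilistic capture at a separatrix is a classical theme of averaging theory; see Neishtadt [9]. Random exit from the ergodic component of a perturbed torus flow was studied by Dolgopyat, Freidlin and Koralov [10, 11]. We use two-scale limits as in [12, 13]. Eyink and Drivas [14] found a different kind of randomness in the classical limit, caused by rough potentials. Here all data are smooth and no noise is added.

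## 2. Standard facts

For a velocity $u$ we write $\mathbf u=(1,u)$, and let it act on functions as $\partial_t+u\cdot\nabla$. We also write $\mathbf X_t=(t,X_t)$, $\mathbf J=(\rho,J)$ and $\mathbf J^\varepsilon=(\rho^\varepsilon,J^\varepsilon)$. We use three known results.

**(F1)** [15, 16] For $\rho_0$-a.e. $y$ the Bohmian trajectory exists globally, and $X_t^\varepsilon$ has density $\rho^\varepsilon(t,\cdot)$.

**(F2)** [17] For each $t$, the measure $\rho^\varepsilon(t,x)\,dx$ converges weakly to $x(t,\cdot)_\#\rho_0$.

**(F3)** [18] Near a point through which all rays have $\mathcal J\ne0$,
$$\psi^\varepsilon=\sum_j(b_j+\varepsilon b_j')e^{iS_j/\varepsilon}+O(\varepsilon^2),$$
with one term for each ray. The remainder is still $O(\varepsilon^2)$ after applying $\varepsilon\nabla$. The coefficients are smooth, $|b_j|^2=\rho_j$, $\nabla S_j=p_j$, and $\partial_tS_j+\frac12|p_j|^2+V=0$.

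By (F1) and conservation of energy,
$$\mathbb E\int_0^T|\dot X_t^\varepsilon|^2dt\le\int_0^T\|\varepsilon\nabla\psi^\varepsilon\|_{L^2}^2\,dt\le C_T .\tag{2.1}$$
So the laws of $X^\varepsilon$ are tight in $C([0,T];\mathbb R^d)$, and limit paths lie in $H^1$. For continuous compactly supported $\varphi$, the functional $\int\varphi(\mathbf X_t)\dot X_t\,dt$ is continuous under uniform convergence on bounded subsets of $H^1$. By (2.1) we may therefore pass to the limit in its expectation, also after multiplying it by a bounded continuous functional.

## 3. The flow in one interference cell

Fix $z$ in a three-wave region. The lengths $|q_j|$ are equal, so $\Phi$ solves a Helmholtz equation and $\operatorname{div}Y=0$. Write $Y=\nabla^\perp H=(-\partial_2H,\partial_1H)$, where $\nabla H$ is periodic. We have $\langle R\rangle=\rho$ and $\langle Y\rangle=J-\rho c$. Put
$$\mathbf I=R\,\mathbf c+(0,Y).$$

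**Lemma 3.** *Let $z$ be nonresonant. Then $m<\rho$ and $v\ne c$. If $f$ is bounded and periodic with $\operatorname{div}(fY)=0$, then $f$ equals a constant $f_0$ a.e. outside $\mathcal T_z$, and*
$$\langle f\,\mathbf I\rangle=\langle fR\,1_{\mathcal T_z}\rangle\,\mathbf c+f_0(\rho-m)\,\mathbf v.\tag{3.1}$$

*Proof.* A nonconstant periodic orbit on the torus lifts to a path from some $\zeta$ to $\zeta+\ell$, with $\ell\in L_z$. Since $H$ is constant along it, $\langle\nabla H\rangle\cdot\ell=0$. Thus $\ell$ is parallel to $J-\rho c$, and nonresonance forces $\ell=0$. So the orbit lies in $\mathcal T_z$.

Write $fY=\nabla^\perp N$ with $N$ Lipschitz on the plane. Integration by parts gives
$$\det(\langle\nabla N\rangle,\langle\nabla H\rangle)=\langle\det(\nabla N,\nabla H)\rangle=0 .$$
Since $\langle\nabla H\rangle\neq0$, there is a constant $f_0$ such that $N_0=N-f_0H$ is periodic. The function $N_0$ is constant on orbits, and $|\nabla N_0|=|f-f_0||Y|$. For a Borel subset $U$ of $\{Y\ne0\}$ in the torus, the coarea formula reads
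$$\int_U|f-f_0|\,d\zeta=\int_{\mathbb R}\int_{U\cap\{N_0=h\}}\frac{d\mathcal H^1}{|Y|}\,dh .$$

Take $U=\{Y\ne0\}$. The inner integral is then finite for a.e. $h$. A nonperiodic orbit would contribute its total duration, which is infinite. So for a.e. $h$ the set $\{N_0=h,\ Y\ne0\}$ lies in $\mathcal T_z$. Now take $U=\{Y\ne0\}\setminus\mathcal T_z$. This gives $f=f_0$ a.e. outside $\mathcal T_z$, because the nonzero trigonometric polynomial $Y$ vanishes only on a null set.

The flow $\zeta_t$ of $Y$ preserves area and $f1_{\mathcal T_z}$. Hence for every $t>0$,
$$\langle f1_{\mathcal T_z}Y\rangle=\langle f1_{\mathcal T_z}\,t^{-1}(\zeta_t-\zeta_0)\rangle .$$
Orbits in $\mathcal T_z$ are bounded, so the right side tends to $0$ as $t\to\infty$, by dominated convergence. Therefore $\langle fY\rangle=f_0(J-\rho c)$. Taking $f=1$ shows that $\mathcal T_z$ does not have full measure, so $m<\rho$. Finally $v-c=(J-\rho c)/(\rho-m)\ne0$, and (3.1) follows. ∎

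**Lemma 4.** *We have $m>0$ if and only if the $\sqrt{\rho_j}$ satisfy the strict triangle inequalities.*

*Proof.* Suppose they do. Then $\Phi$ has a zero $\zeta_0$ at which its three terms form a nondegenerate triangle. So $d\Phi(\zeta_0)$ is invertible, that is, $\omega=\operatorname{Im}(\overline{\partial_1\Phi}\,\partial_2\Phi)(\zeta_0)\ne0$. Taylor expansion gives
$$H=H(\zeta_0)+\tfrac\omega2|\zeta-\zeta_0|^2+O(|\zeta-\zeta_0|^3).\tag{3.2}$$
So $\zeta_0$ is a centre and $m>0$.

Conversely, $\arg\Phi$ increases strictly along a nonconstant closed orbit, since $Y=R\nabla\arg\Phi$. So $\Phi$ has nonzero winding number along it. Then $\Phi$ has a zero for all nearby values of the $\rho_j$, which forces the strict inequalities. ∎

*Remark.* The trapped fraction $m/\rho$ can be arbitrarily close to 1. Take equal $\rho_j$ and an equilateral triangle $p_1p_2p_3$. Then $H$ is periodic, so a.e. orbit is periodic on the torus. An unbounded lift would cross its own rotation by $2\pi/3$, which is also an orbit. Hence $m=\rho$. Closed orbits persist under perturbation, so $m/\rho$ is close to 1 for nearby nonresonant data.

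## 4. Proof of Theorem 2

The idea is to weight the trajectories by an arbitrary functional of the whole path. Every such weighted ensemble solves the same continuity equation. Averaging all of them gives information about individual paths.

### Step 1. Two-scale limits

Let $\mathbb T$ be the quotient of $(\mathbb R/2\pi\mathbb Z)^3$ by the diagonal, with normalised Haar measure $d\theta$. Identify it with $\Pi_z/L_z$ through $\theta_j=q_j\cdot\zeta$. Put $\theta_j^\varepsilon=S_j/\varepsilon+\arg b_j$. For a function $w$ on $O\times\mathbb T$ write $w^\varepsilon(z)=w(z,\theta^\varepsilon(z))$.

By (F3), locally uniformly on $O$,
$$\mathbf J^\varepsilon=\mathbf I^\varepsilon+\varepsilon\,\mathbf I_1^\varepsilon+O(\varepsilon^2)$$
for a smooth $\mathbf I_1(z,\theta)$. The Hamilton–Jacobi equation gives
$$\mathbf cS_j=\tfrac12|c|^2-V-\tfrac12|p_j-c|^2,\tag{4.1}$$
which does not depend on $j$. Thus $\mathbf I\cdot\nabla_zS_j=Y\cdot q_j$ modulo the diagonal. It follows that for $w\in C_c^\infty(O\times\mathbb T)$,
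$$\mathbf J^\varepsilon\cdot\nabla_zw^\varepsilon=\varepsilon^{-1}(Y\cdot\nabla_\zeta w)^\varepsilon+(\mathcal Lw)^\varepsilon+O(\varepsilon).\tag{4.2}$$
Here $\mathcal L=\mathbf I\cdot\nabla_z+Y_1\cdot\nabla_\theta$ for a smooth field $Y_1$, whose form we will not need.

Let $\Xi^\varepsilon\in[0,1]$ be any measurable function of the trajectory, and set $f_\varepsilon(t,x)=\mathbb E[\Xi^\varepsilon\mid X_t^\varepsilon=x]$. Then
$$\int f_\varepsilon\,\mathbf J^\varepsilon\cdot\nabla_zw^\varepsilon\,dz=\mathbb E\Big[\Xi^\varepsilon\int_0^T\frac d{dt}w^\varepsilon(\mathbf X_t^\varepsilon)\,dt\Big]=0.\tag{4.3}$$

The $p_j$ are not collinear, so nonstationary phase gives $\int w^\varepsilon dz\to\int\langle w\rangle dz$ for $w\in C_c(O\times\mathbb T)$. Since $0\le f_\varepsilon\le1$, along a subsequence there is $f(z,\theta)\in[0,1]$ with
$$\int f_\varepsilon w^\varepsilon dz\to\int\langle fw\rangle\,dz\qquad\text{for all such }w .$$
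Multiply (4.3) by $\varepsilon$ and pass to the limit. This gives $\operatorname{div}_\zeta(fY)=0$ for a.e. $z$, so Lemma 3 applies to $f(z,\cdot)$.

Call $w\in C_c^\infty(O\times\mathbb T)$ a *first integral* if $Y\cdot\nabla_\zeta w=0$. For first integrals, (4.2) and (4.3) give
$$\int\langle f\,\mathcal Lw\rangle\,dz=0.\tag{4.4}$$

### Step 2. Compactness of first integrals

For a first integral $w$, (4.2) yields
$$\mathbb E\int_0^T\Big|\frac d{dt}w^\varepsilon(\mathbf X_t^\varepsilon)\Big|\,dt=\int|\mathbf J^\varepsilon\cdot\nabla_zw^\varepsilon|\,dz\le C_w .$$
So the processes $w^\varepsilon(\mathbf X^\varepsilon_t)$ are tight in $L^1(0,T)$. The same holds when $w$ is a uniform limit of first integrals.

A closed orbit in the plane is a compact regular component of a level set of $H$. Nearby orbits, for nearby $z$, are therefore closed too, and bump functions of $(z,H)$ give first integrals supported near the orbit. So $\mathcal T=\{(z,\theta):\theta\in\mathcal T_z\}$ is open. It is covered by countably many sets $\{\tilde w_j=1\}$, where the $\tilde w_j$ are first integrals with $0\le\tilde w_j\le1_{\mathcal T}$. The first integrals $w_l=1-\prod_{j\le l}(1-\tilde w_j)$ increase to $1_{\mathcal T}$.

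If the traps are simple, define $\lambda(z,\theta)$ as follows. Inside either disc it is the $R\,d\theta$-mass enclosed by the orbit through $\theta$, divided by $m/2$. Outside the discs it is 1. This function is continuous, even in $\theta$, and smooth on $\mathcal T$. It maps $R\,d\theta$ on each disc to $(m/2)\,d\lambda$ on $(0,1)$. Fix a positive $\varphi_0\in C_0(O)$. Then $\varphi_0\lambda$ is a uniform limit of first integrals.

Let $\mathcal W$ consist of the $w_l$ and, in the simple case, $\varphi_0\lambda$. Pass to a subsequence along which $X^\varepsilon$ and the processes $w^\varepsilon(\mathbf X_t^\varepsilon)$, $w\in\mathcal W$, converge jointly in law. Denote the limits by $X$ and $w[t]$. At times when $\mathbf X_t\in O$, put
$$\chi_t=\lim_{l\to\infty}w_l[t],\qquad \lambda_t=(\varphi_0\lambda)[t]/\varphi_0(\mathbf X_t).$$

Let $\Xi$ be any continuous $[0,1]$-valued functional on the joint path space. Apply Step 1 to its values $\Xi^\varepsilon$ on the $\varepsilon$-processes. For $w\in\mathcal W$, $h\in C_c(O\times\mathbb R)$ and $\varphi\in C_c(O)$ we obtain
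$$\mathbb E\Big[\Xi\int h(\mathbf X_t,w[t])\,dt\Big]=\int\langle fR\,h(z,w)\rangle\,dz,\tag{4.5}$$
$$\mathbb E\Big[\Xi\int\varphi(\mathbf X_t)\,\dot{\mathbf X}_t\,dt\Big]=\int\varphi\,\langle f\,\mathbf I\rangle\,dz.\tag{4.6}$$
Identity (4.5) is an equality of measures, so it extends to Borel functions $h$.

### Step 3. Proof of (a)

Apply (4.5) with $\Xi=1$, $w=w_l$ and $h=\varphi\,w(1-w)$, and let $l\to\infty$. This shows that $\chi_t\in\{0,1\}$ almost everywhere.

For general $\Xi$, (4.5) shows that the $\Xi$-weighted occupation measures of $\mathbf X_t$ on $\{\chi_t=1\}$ and $\{\chi_t=0\}$ have densities $\langle fR1_{\mathcal T}\rangle$ and $f_0(\rho-m)$. Comparing with (4.6) and (3.1),
$$\mathbb E\Big[\Xi\int\varphi(\mathbf X_t)\big(\dot X_t-\chi_t\,c-(1-\chi_t)\,v\big)\,dt\Big]=0 .$$
Since $\Xi$ is arbitrary, the time integral vanishes almost surely. Letting $\varphi$ run through a countable dense set gives $\dot X=\chi c+(1-\chi)v$. The choice $\Xi=1$ gives the densities $m$ and $\rho-m$. With Lemma 4, this proves (a).

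### Step 4. Proof of (b)

The sets $\{\lambda<1\}$ and $\mathcal T$ differ by a null set. So (4.5), for all $\Xi$, gives $\chi_t=1_{\{\lambda_t<1\}}$.

Work locally in $z$. Fix one of the two discs, and write $\langle\cdot\rangle_1$ for the $d\theta$-integral over it. Let $W\in C^\infty[0,1]$ be constant near 0 and vanish near 1, and let $\varphi\in C_c^\infty(O)$. Apply (4.4) to the first integral equal to $\varphi W(\lambda)$ on this disc and to 0 elsewhere. By (3.1),
$$\int\Big(\langle fRW(\lambda)\rangle_1\,\mathbf c\varphi+\varphi\,\langle fW'(\lambda)\,\mathcal L\lambda\rangle_1\Big)dz=0.\tag{4.7}$$

First take $\Xi=1$, so that $f=1$. Then $\langle RW(\lambda)\rangle_1=\frac m2\int_0^1W$, and (4.7) gives, for every $z$,
$$\langle W'(\lambda)\,\mathcal L\lambda\rangle_1=\frac k2\int_0^1W\,d\lambda=-\frac k2\int_0^1\lambda W'\,d\lambda=-\frac km\langle R\lambda W'(\lambda)\rangle_1 .$$
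Here $W'$ is an arbitrary element of $C_c^\infty(0,1)$. The outer expressions therefore remain equal when $W'$ is replaced by any bounded Borel function with compact support in $(0,1)$.

For general $\Xi$, the invariant function $f(z,\cdot)$ is a function of $\lambda$ on the disc. So we may replace $\mathcal L\lambda$ by $-(k/m)R\lambda$ in (4.7). Add the two discs and use (4.5):
$$\mathbb E\Big[\Xi\int\Big(W(\lambda_t)\,\mathbf c\varphi-\varphi\,\frac km\,\lambda_tW'(\lambda_t)\Big)dt\Big]=0 .$$
Where $W(\lambda_t)\ne0$ we have $\dot X=c$, so $\mathbf c\varphi=\frac d{dt}\varphi(\mathbf X_t)$. Since $\Xi$ and $\varphi$ are arbitrary, almost surely
$$\frac d{dt}W(\lambda_t)=-\frac km\lambda_tW'(\lambda_t)$$
in distributions on $\{t:\mathbf X_t\in O\}$. Let $W'\to-1_{(0,1)}$ boundedly along a sequence, so that $W\to1-\lambda$. This gives (1.2) and a locally Lipschitz version of $\lambda_t$. ∎

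## 5. Geometry near the first focus

Assume (H) and $d\ge2$, and put $z_*=(t_*,x(t_*,y_*))$. We shrink $T-t_*>0$ finitely many times.

### 5.1 Normal form

The rays sweep out a Lagrangian manifold $\Lambda\subset T^*\mathbb R^{1+d}$ with coordinates $(t,y)$. Its projection to space-time has corank one at the focus. Near the focus it therefore has a generating family $F(s,z)$ with one auxiliary variable $s$ [5]. That is, $\Lambda$ is identified with the smooth hypersurface $\{F_s=0\}$ through $(s,z)\mapsto(z,d_zF)$. We place the focus at $s=0$. On $\Lambda$, the Jacobian $\mathcal J$ is a nonvanishing smooth multiple of $F_{ss}$.

At the focus $F_{ss}=0$, and $\nabla_xF_s\ne0$ because $dt\neq0$ on $\Lambda$. So $\Lambda\cap\{t=t_*\}$ contains a curve $(s,z(s))$ with $|z(s)-z_*|\lesssim|F_s(s,z_*)|=O(s^2)$. By (H), $|F_{ss}|\asymp s^2$ along this curve. This forces $F_{sss}(0,z_*)=0$. Then $z(s)-z_*=O(s^3)$, and so $F_{ssss}(0,z_*)\ne0$.

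By the unfolding theorem for a zero of order four [19, §7.5], a smooth $z$-dependent change of $s$ gives
$$F=\iota\big(\tfrac14s^4+\tfrac12A(z)s^2+B(z)s\big)+C(z),\qquad \iota=\pm1,$$
with $A(z_*)=B(z_*)=0$ and $b:=|\nabla B|>0$. Put
$$P=s^3+As+B,\qquad D=\partial_sP=3s^2+A .$$
Along the curve above, $D=3s^2+O(s^3)$. Hence the smooth function $\mathcal J/D$ on $\Lambda$ is positive.

The function $F_t+\frac12|\nabla F|^2+V$ vanishes on $\{P=0\}$, so it is a smooth multiple of $P$. At $z_*$ it is therefore $O(s^3)$. Its coefficients of $s$ and $s^2$ give
$$\mathbf p_*B=0,\qquad \mathbf p_*A=-\iota b^2\qquad\text{at }z_*,\tag{5.1}$$
where $p_*=\nabla C(z_*)$ is the velocity of the central ray. Along that ray $D>0$ before $t_*$, so $\iota=1$.

### 5.2 The caustic

Only the ray from $y_*$ reaches $z_*$. So the rays through a point $z$ near $z_*$ correspond to the real roots of $P(\cdot,z)$. Let $\Gamma$ be the set of such $z$, with $t\le T$, at which all roots are real. Then $\Omega\subset\Gamma$ is the set where the roots are distinct.

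Given any neighbourhood of $z_*$, if $T-t_*$ is small, each point outside it with $t\le T$ is reached by at most one ray, and that ray has $\mathcal J>0$. This follows from (H), compactness of $K$ and the inverse function theorem. So $\Gamma$ is compact and shrinks to $\{z_*\}$ as $T\downarrow t_*$.

If $s$ is a real root, the other two roots solve a quadratic equation with discriminant
$$E=-3s^2-4A .$$
A ray near the focus is thus in $\Gamma$ exactly when $E\ge0$. By (5.1), $E$ increases strictly along rays near the focus. A ray first meets $\Gamma$ when $E=0$, that is, when the other two roots coincide. At a given $z$, at most one root has this property. We have shown:

**(G1)** *Rays do not leave $\Gamma$. They first meet it in $\Gamma\setminus\Omega$, and different rays do so at different points.*

On $\Gamma$ write the roots as $s_1\le s_2\le s_3$, and set
$$\alpha=s_2-s_1,\qquad\beta=s_3-s_2,\qquad\sigma=\alpha+\beta .$$
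The *middle sheet* $\mathcal M=\{D\le0,\ t\le T\}\subset\Lambda$ consists of the points $(s_2,z)$. It projects homeomorphically onto $\Gamma$, and its part $\{D<0\}$ projects diffeomorphically onto $\Omega$. We use this to identify functions on $\Gamma$ and on $\mathcal M$. There
$$D=-\alpha\beta,\qquad 3s=\alpha-\beta,\qquad\sigma^2=E.\tag{5.2}$$
In the coordinates $(t,y)$ the set $\mathcal M=\{\mathcal J\le0,\ t\le T\}$ is convex, because $\partial_t\mathcal J<0$, $\partial_y\mathcal J=0$ and $\partial_y^2\mathcal J>0$ at the focus.

Extend $\rho_0D/\mathcal J$ from $\Lambda$ to a smooth positive function $g(s,z)$, and put $g_j=g(s_j,z)$. On $\Omega$,
$$p_j=p(s_j),\quad p(s)=\nabla C+s\nabla B+\tfrac12s^2\nabla A,\qquad \rho_1=\frac{g_1}{\alpha\sigma},\quad\rho_2=\frac{g_2}{\alpha\beta},\quad\rho_3=\frac{g_3}{\beta\sigma}.\tag{5.3}$$

Although the $\rho_j$ blow up at the caustic, the alternating sum
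$$\mathbf Q:=\rho_1\mathbf p_1-\rho_2\mathbf p_2+\rho_3\mathbf p_3=\sum_j\frac{g_j\,\mathbf p(s_j)}{\partial_sP(s_j)}$$
extends smoothly to a neighbourhood of $z_*$. Indeed, by the Malgrange division theorem [19, §7.5], $g\mathbf p$ equals, modulo $P$, a quadratic polynomial in $s$ with coefficients smooth in $z$. By Lagrange interpolation, $\mathbf Q$ is its leading coefficient. We write $Q^0=\rho_1-\rho_2+\rho_3$ for the time component.

On $\Lambda$ we have
$$D\,ds=-(dB+s\,dA).\tag{5.4}$$
Hence the vector field $\mathbf Q/\rho_2=-D\mathbf Q/g$ lifts to a smooth field on $\Lambda$, with $s$-component $(\mathbf QB+s\,\mathbf QA)/g$. The field $\mathbf p_2$ lifts to the ray field $\partial_t|_y$. Therefore
$$\mathbf U:=\mathbf J/\rho_2=2\mathbf p_2+\mathbf Q/\rho_2$$
extends from $\mathcal M$ to a smooth vector field on $\Lambda$. At the focus,
$$\mathbf Ut=2,\qquad\mathbf UA=\mathbf UD=-2b^2.\tag{5.5}$$

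### 5.3 The circumcentre and nonresonance

Let $n=\nabla A-\gamma\nabla B$ be the component of $\nabla A$ orthogonal to $\nabla B$, and put $\nu=|n|$. By (5.3), the $p_j$ are collinear exactly when $n=0$.

On the submanifold $\{s=0,\ B=0,\ t=t_*\}$ of $\Lambda$ we have $D=A$. By (H), the restriction of $A$ to $\{B=0,\ t=t_*\}$ has a nondegenerate minimum at $z_*$. Thus $n(z_*)=0$. For $e\perp\nabla B$, the Hessian of this restriction is $e\cdot(e\cdot\nabla)n$. Also, since $n\cdot\nabla B\equiv0$, all first derivatives of $n$ at $z_*$ are orthogonal to $\nabla B$. As $d\ge2$, it follows that near $z_*$
$$\operatorname{div}n\gtrsim1,\qquad e\cdot(e\cdot\nabla)n\gtrsim1\quad\text{for unit vectors }e\perp\nabla B.\tag{5.6}$$
In particular $\{n=0\}$ is a null set. So
$$O=\Omega\cap\{n\ne0,\ t<T\}$$
is a three-wave region of full measure in $\Gamma$.

Define the smooth field $c_0\in\nabla C+\mathbb R\nabla B$ by $\mathbf c_0B=0$, and put $\mu=-\mathbf c_0A$. By (5.1), $\mu(z_*)=b^2>0$. On $O$ we have
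$$c=c_0+\mu\,n/\nu^2,\qquad \mathbf cA=\mathbf cB=0.\tag{5.7}$$
To see this, note that the vector $c_0+\mu n/\nu^2$ lies in the affine plane of the $p_j$, and that the corresponding space-time field annihilates $A$ and $B$. The differences $S_j-S_l$ are functions of $(A,B)$, so the field annihilates them too. By the computation (4.1), the vector is equidistant from the $p_j$.

**Lemma 5.** *Almost every point of $O$ is nonresonant.*

*Proof.* Since $\mathbf c(S_j-S_2)=0$, we have $(J-\rho c)\cdot(p_j-p_2)=\rho_2\,\mathbf U(S_j-S_2)$. From $dS_j=dC+s_j\,dB+\frac12s_j^2\,dA$ and (5.4), on $\mathcal M$,
$$d(S_1-S_2)=\tfrac12\alpha^2(dA-2\beta\,ds),\qquad d(S_3-S_2)=\tfrac12\beta^2(dA+2\alpha\,ds).$$
By (5.5) the function $h=2\,\mathbf Us/\mathbf UA$ is smooth on $\Lambda$. The two numbers in the definition of nonresonance are nonzero, and their ratio is
$$\frac{\alpha^2(1-\beta h)}{\beta^2(1+\alpha h)} .$$

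The forms $ds$ and $dA$ are independent on $\Lambda$, so there is a smooth vector field $\partial$ with $\partial s=1$ and $\partial A=0$. By (5.2), $\partial\sigma=-3s/\sigma\in[-1,1]$. Hence $\partial\alpha\in[1,2]$ and $\partial\beta\in[-2,-1]$. The logarithm of the ratio thus has $\partial$-derivative at least $2/\alpha+2/\beta-O(1)>0$. Its level sets are null, so the ratio is irrational almost everywhere. ∎

### 5.4 The traps

Write $\alpha=\sigma\cos^2\vartheta$ and $\beta=\sigma\sin^2\vartheta$, with $\vartheta\in[0,\pi/2]$. The next lemma is uniform up to the caustic and up to the set $\{n=0\}$.

**Lemma 6.** *The traps are simple on $O$, and*
$$m=\nu^9(\alpha\beta)^3\sigma\,M(z,\nu,\sigma,\vartheta),\tag{5.8}$$
*where $M$ is smooth and positive near the compact set $\Sigma=\{(z_*,0,0)\}\times[0,\pi/2]$.*

*Proof.* **The zeros of $\Phi$.** Define $\delta$, close to $\pi/2$, by
$$\cos\delta=\frac{\rho_1-\rho_2+\rho_3}{2\sqrt{\rho_1\rho_3}}=\frac{Q^0\sigma^2\sin\vartheta\cos\vartheta}{2\sqrt{g_1g_3}} .$$
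By the law of cosines, the $\sqrt{\rho_j}$ form a nondegenerate triangle. So $\Phi$ has exactly two zeros on $\mathbb T$, at which $\theta_3-\theta_1=\pi\pm\delta$. They are exchanged by $\zeta\mapsto-\zeta$. Let $\zeta_0$ be the zero with the plus sign.

**A smooth model.** In the orthonormal basis $(\nabla B/b,\ n/\nu)$ of $\Pi_z$, equations (5.3) and (5.7) give $q_j=q(s_j)$, where
$$q(s)=\big(q_0(z)+bs+\tfrac12b\gamma s^2,\ \ \tfrac12\nu s^2-\mu/\nu\big)$$
and $q_0$ is smooth. The three terms of $\Phi(\zeta_0)$ sum to zero, and we use this to eliminate the second amplitude. Up to a constant factor of modulus one,
$$\Phi(\zeta_0+\nu\xi)=\nu\,\tilde\Phi(\xi),\qquad \tilde\Phi=\sqrt{g_1}\cos\vartheta\;\phi_1+e^{i\delta}\sqrt{g_3}\sin\vartheta\;\phi_3,$$
where
$$\phi_j(\xi)=\frac{e^{i\nu q(s_j)\cdot\xi}-e^{i\nu q(s_2)\cdot\xi}}{\nu(s_j-s_2)}=\int_0^1 i\,q'(s)\cdot\xi\;e^{i\nu q(s)\cdot\xi}\Big|_{s=s_2+h(s_j-s_2)}dh .$$

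Now regard $(z,\nu,\sigma,\vartheta)$ as independent parameters. By (5.2) the $s_j$ are smooth functions of $(\sigma,\vartheta)$. Both $q'$ and $\nu q$ are smooth at $\nu=0$. So $\tilde\Phi$ is smooth in $\xi$ and in the parameters near $\Sigma$, and it vanishes at $\xi=0$. On $\Sigma$,
$$\tilde\Phi=i\sqrt g\,b\,e^{i\vartheta}\,\xi_1e^{-i\mu\xi_2}.\tag{5.9}$$
Since $\nabla\phi_j(0)=iq'\big(\frac{s_j+s_2}2\big)$, we find
$$\omega:=\operatorname{Im}\big(\overline{\partial_1\tilde\Phi}\,\partial_2\tilde\Phi\big)(0)=\tfrac12b\sqrt{g_1g_3}\,\sin\delta\cdot\nu\sigma\sin\vartheta\cos\vartheta .$$
This is $\nu\sqrt{\alpha\beta}$ times a smooth positive function.

Let $\tilde Y=\operatorname{Im}(\overline{\tilde\Phi}\,\nabla\tilde\Phi)$ and
$$\tilde H(\xi)=\int_0^1\big(\xi_1\tilde Y_2(h\xi)-\xi_2\tilde Y_1(h\xi)\big)\,dh .$$
For parameters that come from a point of $O$, the field $\tilde Y$ is divergence free and $\tilde H$ is its stream function. For all parameters, $\tilde H=\frac\omega2|\xi|^2+O(|\xi|^3)$, as in (3.2). By Taylor's formula, the functions
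$$\hat H(\eta)=\omega^{-3}\tilde H(\omega\eta),\qquad \hat R(\eta)=\omega^{-2}|\tilde\Phi(\omega\eta)|^2$$
are smooth in $\eta$ and the parameters, including where $\omega=0$. On $\Sigma$, (5.9) gives
$$\hat H=\tfrac12|\eta|^2-\tfrac13\mu gb^2\eta_1^3,\qquad\hat R=gb^2\eta_1^2 .$$

This cubic has a nondegenerate minimum at $0$ and a nondegenerate saddle. A homoclinic loop of the saddle bounds a disc filled by closed level curves around $0$. The picture persists for parameters near $\Sigma$, and the integral of $\hat R$ over the disc is smooth and positive. For this, apply the Morse lemma with parameters at the critical points and the implicit function theorem elsewhere.

**There are no other closed orbits.** In the variable $\zeta$ the disc has diameter $O(\nu\omega)$, so its image in $\mathbb T$ is small. The two zeros stay apart in $\mathbb T$. Hence the disc and its reflection embed in $\mathbb T$ with disjoint closures.

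A stationary point of $Y$ with $\Phi\ne0$ is a critical point of $\arg\Phi$. This function is analytic and nonconstant, and it solves $\operatorname{div}(R\nabla\arg\Phi)=0$. Its lowest nonconstant Taylor term is therefore a harmonic polynomial of degree at least 2. So the stationary point is isolated and has index at most $-1$.

Suppose a closed orbit in the plane lay outside all the discs. Whenever it surrounds a zero of $\Phi$, which has index 1, it also surrounds that zero's disc and saddle. The total index inside it would be at most 0, whereas it must be 1. So the traps are simple.

**The trapped mass.** Normalised measure on $\Pi_z/L_z$ is $d\zeta$ multiplied by
$$\frac{|\det(p_1-p_2,\,p_3-p_2)|}{4\pi^2}=\frac{b\nu\alpha\beta\sigma}{8\pi^2}.$$
Therefore
$$m=2\cdot\frac{b\nu\alpha\beta\sigma}{8\pi^2}\cdot\nu^4\omega^4\int_{\rm disc}\hat R\,d\eta ,$$
which has the form (5.8). ∎

### 5.5 The traps grow

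Put $e=n/\nu$ and $\kappa=e\cdot(e\cdot\nabla)n$. By (5.7),
$$\mathbf c\nu=\frac{\mu\kappa}\nu+O(1),\qquad\operatorname{div}c=\frac{\mu(\operatorname{div}n-2\kappa)}{\nu^2}+O(\nu^{-1}).$$
The field $\mathbf c$ annihilates $\alpha,\beta,\sigma,\vartheta$, since these are functions of $(A,B)$. Also $|c|=O(\nu^{-1})$. So the derivative of $\log M$ along $\mathbf c$ is $O(\nu^{-1})$, and (5.8) gives
$$\frac km=\mathbf c\log m+\operatorname{div}c=\frac{\mu(\operatorname{div}n+7\kappa)}{\nu^2}+O(\nu^{-1}).\tag{5.10}$$

Since $\nu$ is small on $\Gamma$, (5.6) shows that $k>0$ and $\mathbf c\nu>0$ on $O$. Along a forward integral curve of $\mathbf c$, the functions $A$ and $B$ are constant and $\nu$ increases. We have shown:

**(G2)** *On $O$ we have $k>0$. Forward integral curves of $\mathbf c$ stay in $O$ until time $T$, and $D=-\alpha\beta$ is constant along them.*

By (5.7) and (5.8), $m$ and $mc$ extend by zero across $\{n=0\}$ to $C^1$ functions on $\Omega$, with $k=0$ on that set. On $\mathcal M$,
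$$m/\rho_2=\nu^9D^4\sigma M/g.\tag{5.11}$$
By (5.2), $\cos2\vartheta=3s/\sigma$ and $\sin2\vartheta=2|D|^{1/2}/\sigma$. It follows that $|d\sigma|+|d\vartheta|\lesssim|D|^{-1}$ in the coordinates $(t,y)$. The lift of $\mathbf c$ to $\mathcal M$ has zero $s$-component. So $m/\rho_2$ and the lift of $m\mathbf c/\rho_2$ have bounded derivatives on the convex set $\mathcal M$. They are therefore Lipschitz, and they vanish at the focus. Since
$$\mathbf v=\frac{\mathbf U-m\mathbf c/\rho_2}{\mathbf Ut-m/\rho_2},$$
equation (5.5) gives:

**(G3)** *The field $\mathbf v$ is $C^1$ on $\Omega$. It lifts to a Lipschitz field on $\mathcal M$, with $\mathbf vD<0$ up to the boundary.*

Thus each point of $\Gamma\setminus\Omega=\{D=0\}$ with $t<T$ is the start of a unique integral curve of $\mathbf v$ in $\Omega$, and this curve stays in $\Omega$ until time $T$. So $Z_t(y)$ is well defined. Backward uniqueness and (G1) show that $Z_t$ is injective on $\{t_1<t\}$. By (5.10) and (5.11), the rate $r$ is bounded. It vanishes where $n=0$, so capture occurs in $O$ almost surely. By (G2), the process of Section 1.3 is well defined.

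## 6. Proof of Theorem 1

Let $X$ be any subsequential limit in law of $X^\varepsilon$, and put $y=X_0$. We show that $X$ is the process of Section 1.3.

**Step 1: outside $\Gamma$.** By (F2) and continuity, the path stays in the compact set swept out by the rays. The set $\{\mathcal J=0\}$ is a hypersurface in $(t,y)$, so (F2) also shows that the occupation measure of $\mathbf X$ is absolutely continuous. In particular the path spends zero time in $\Gamma\setminus O$.

Near a point reached by a ray and outside $\Gamma$, the expansion (F3) has a single term, with phase $S$. There $J^\varepsilon-\rho^\varepsilon\nabla S\to0$ locally uniformly, so
$$\mathbb E\int|\varphi(\mathbf X_t^\varepsilon)|\,|\dot X_t^\varepsilon-\nabla S(\mathbf X_t^\varepsilon)|\,dt\to0$$
for local test functions $\varphi$. Hence $X$ is a ray on every time interval that it spends outside $\Gamma$. By (G1), it follows the ray from $y$ until $t_1(y)$ and stays in $\Gamma$ afterwards.

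**Step 2: inside $\Gamma$.** By Lemmas 5 and 6, Theorem 2 applies on $O$. Set
$$\tau=\inf\{t:\mathbf X_t\in O,\ \lambda_t<1\},\qquad\inf\emptyset=\infty .$$
Since $k>0$, (1.2) shows that once $\lambda_t<1$, it stays below 1 while the path remains in $O$. The path then follows $\mathbf c$, so by (G2) it never leaves $O$ before time $T$. Thus $\dot X=c$ on $(\tau,T)$, and $D(\mathbf X_t)$ is a negative constant there. In particular $\tau>t_1(y)$ whenever $\tau$ is finite.

For a.e. $t\in(t_1,\tau\wedge T)$ we have $\mathbf X_t\in O$ and $\dot X_t=v$. On this interval the continuous function $D(\mathbf X_t)\le0$ is negative almost everywhere. By (G3) it decreases wherever it is negative, so it is negative throughout. Uniqueness for the Lipschitz field in (G3) now gives $X_t=Z_t(y)$ for $t\le\tau\wedge T$.

**Step 3: the law of $\tau$.** Put $\pi_t(y)=\mathbb P(\tau>t\mid y)$ and $\Omega_t=\{x:(t,x)\in\Omega\}$. By Theorem 2(a), for a.e. $t$,
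$$(Z_t)_\#\big(\pi_t\,1_{\{t_1<t\}}\,\rho_0\,dy\big)=(\rho-m)(t,x)\,1_{\Omega_t}\,dx.\tag{6.1}$$
Each branch satisfies the continuity equation. Hence on $\Omega$,
$$\partial_t(\rho-m)+\operatorname{div}\big((\rho-m)v\big)=-k=-r\,(\rho-m).$$

Let $t<t'$ be two times at which (6.1) holds. By Liouville's formula, the flow of $v$ carries the measure $(\rho-m)(t,x)\,e^{-\int_t^{t'}r}\,dx$ on $\Omega_t$ to the restriction of $(\rho-m)(t',x)\,dx$ to the image of $\Omega_t$. Here $r$ is integrated along the flow. Compare this with (6.1) at time $t'$. Since $Z_{t'}$ is injective,
$$\pi_{t'}(y)=\pi_t(y)\exp\Big(-\int_t^{t'}r(u,Z_u(y))\,du\Big)\qquad\text{for $\rho_0$-a.e. }y\text{ with }t_1(y)<t .$$
Let $t\downarrow t_1(y)$ through a countable dense set of such times. Since $\tau>t_1$, we have $\pi_t(y)\to1$. This proves (1.1) for a dense set of times, and then for all times by monotonicity.

All subsequential limits therefore have the same law. Together with tightness, this proves part 1.

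**Step 4: randomness.** The rate $r$ is bounded, so $\pi_t$ is bounded below by a positive constant. By (6.1), for a.e. $(t,y)$ with $\rho_0(y)>0$ and $t>t_1(y)$, the point $(t,Z_t(y))$ lies in $O$, where $r>0$. So, given $y$, the time $\tau$ has a positive density on $(t_1(y),T)$.

On the event $\{\tau\le t\}$, (G2) gives $D(\mathbf X_t)=D(\tau,Z_\tau(y))$. By (G3) this is a strictly decreasing function of $\tau$, so different capture times give different positions $X_t$. The law of $X_t$ given $y$ is therefore an atom at $Z_t(y)$ plus a nonzero atomless measure. The set $\{t_1<t\}$ is a neighbourhood of $y_*$, because $E>0$ on the central ray after $t_*$.

If some sequence $X_t^{\varepsilon_l}$ converged in $\rho_0$-measure, the limit law of $(X_0^{\varepsilon_l},X_t^{\varepsilon_l})$ would be carried by a graph. We have just excluded this. Part 2 follows.

**Step 5: orders of magnitude.** Put $h=t-t_*$. By Theorem 2(a), for a.e. $t$,
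$$\mathbb P(\tau\le t)=\int_{\Omega_t}m\,dx=\int_{\{\mathcal J(t,y)<0\}}\frac m{\rho_2}\,\rho_0\,dy .$$
On the domain of integration $|y-y_*|\lesssim h^{1/2}$. Hence $\nu,\sigma\lesssim h^{1/2}$ and $|D|\lesssim h$ there.

The reverse inequalities for $\nu$, $\sigma$ and $|D|$ hold on a fixed proportion of a ball around $y_*$ whose radius is a small multiple of $h^{1/2}$. Indeed, $\partial_t\mathcal J<0$ at the focus, $\sigma^2\ge4|D|$, and $n$ has nonzero $y$-differential at the focus by (5.6). So (5.11) gives
$$\mathbb P(\tau\le t)\asymp h^{9/2}\cdot h^4\cdot h^{1/2}\cdot h^{d/2}=h^{9+d/2}.$$
By continuity this holds for every $t\in(t_*,T]$. Finally, (5.7) gives $|c|\asymp\nu^{-1}\gtrsim h^{-1/2}$. This proves part 3. ∎

### The phase-space Young measure

For the limit process, (1.2) gives $\lambda_t=1$ for $t\le\tau$ and $\lambda_t=\exp(-\int_\tau^tk/m)$ for $t>\tau$. For $z\in O$, let $\Upsilon_{z,l}$ be the law of $c+Y/R$ under the probability measure $R\,d\theta/\rho$, conditioned on $\lambda(z,\theta)=l$. Outside $\Gamma$, let it be the point mass at the velocity of the ray.

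**Corollary 7.** *Under the hypotheses of Theorem 1, for all bounded continuous functions $\Xi$ and $h$,*
$$\lim_{\varepsilon\to0}\mathbb E\Big[\Xi(y)\int_0^Th(\mathbf X_t^\varepsilon,\dot X_t^\varepsilon)\,dt\Big]=\mathbb E\Big[\Xi(y)\int_0^T\!\!\int h(\mathbf X_t,p)\,\Upsilon_{\mathbf X_t,\lambda_t}(dp)\,dt\Big].$$

*Proof.* By linearity we may assume $0\le\Xi\le1$. The closed set $\Gamma\setminus O$ is null for the limiting occupation measure, and Step 1 handles the complement of $\Gamma$. So we may assume that $h$ has compact $z$-support in $O$.

With $f$ as in Section 4, the left side converges along subsequences to
$$\int\langle fR\,h(z,c+Y/R)\rangle\,dz .$$
The functions $R$, $Y$ and $\lambda$ are even in $\theta$. By Lemma 3 and simplicity of the traps, the even part of $f$ is a function of $(z,\lambda)$. We may therefore replace $h(z,c+Y/R)$ by its conditional mean $\int h(z,p)\,\Upsilon_{z,\lambda}(dp)$. Now (4.5) gives the right side, which does not depend on the subsequence. ∎
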